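\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{es}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Eig}[1]{\mathcal{E}\!\left({#1}\right)}
\newcommand{\scl}[2]{\left\langle {#1},{#2}\right\rangle}

\title{Orthogonality relations for the eigenpoints of symmetric tensors}
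\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the orthogonality of the eigenvectors of a symmetric matrix, and its converse, to tensors of any order $d$ in three or more variables. A finite reduced eigenscheme comes from a symmetric tensor if and only if every form of degree $d$ that vanishes on it and is singular at one of its points has zero Laplacian at that point. For $d\ge4$, and for ternary cubics, these relations alone are a complete system of equations for the locus of symmetric eigenconfigurations. In particular, we obtain closed equations for the seven eigenpoints of a plane cubic. We also characterize the fifteen eigenpoints of a cubic surface. Finally, we prove that the eigenpoints of a general form determine the scalar product, with the single exception of ternary cubics.
\end{abstract}

\maketitle

\section{Introduction}
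\label{introduction}

A basis of $\C^{n+1}$ consists of eigenvectors of a symmetric matrix with distinct eigenvalues precisely when it is orthogonal. Thus one can recognize symmetry by looking at the eigenvectors alone. A symmetric tensor of higher order has many more than $n+1$ eigenvectors, and they are not pairwise orthogonal. The subject of this paper is the relation that takes the place of orthogonality. We first recall what is known.

\subsection*{Configurations of eigenpoints in the literature}
Eigenvectors of tensors were defined by Lim \cite{Lim} and Qi \cite{Qi}. A general tensor of order $d$ on $\C^{n+1}$, symmetric or not, has
\[
 N=1+(d-1)+\dots+(d-1)^n
\]
eigenpoints in $\p^n$, see \cite{CS,ASS}. Abo, Seigal and Sturmfels \cite{ASS} started the study of the sets of $N$ points that arise in this way. When no symmetry is required, seven points in the plane arise exactly when no six are on a conic \cite[Theorem 5.1]{ASS}. Ternary tensors of any order are treated in \cite{BGV1}, and configurations in $\p^3$ in \cite{BM}.

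For symmetric tensors, that is, for homogeneous forms, the case $n=1$ is settled in \cite{ASS}. For $n\ge2$, the papers \cite{BGV1,BGV2} describe the tuples of polynomials that are the determinantal equations of an eigenscheme, and give algorithms that search for a form with prescribed eigenpoints. Ranestad and Sturmfels asked which $15$ points of $\p^3$ are the eigenpoints of a cubic surface \cite[Question 16]{RS}; the parametrization in \cite{CGKS} is a partial answer. Beorchia, Gallet and Logar \cite{BGL} found the relations among the seven eigenpoints of a plane cubic when some of them are aligned. They record the problem of finding equations for arbitrary $7$-tuples of eigenpoints as open, and attribute it to \cite{ASS,Ott}.

\subsection*{Orthogonal configurations}
Let $\Delta=\de_0^2+\dots+\de_n^2$. For a finite set $Z\subset\p^n$ and $P\in Z$, let $W_P$ be the space of forms of degree $d$ that vanish on $Z$ and are singular at $P$.

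\begin{definition}
\label{def:orthogonal}
The set $Z$ is \emph{orthogonal at $P$} (in degree $d$) if
\begin{equation}
\label{eq:orthogonal}
 \dim\{F\in W_P \mid \Delta F(P)=0\}\ \ge\ \tbinom n2 .
\end{equation}
It is \emph{orthogonal} if it is orthogonal at each of its points.
\end{definition}

For a finite reduced eigenscheme one has $\dim W_P=\binom n2$, so \eqref{eq:orthogonal} says that $\Delta F(P)=0$ for all $F\in W_P$. In the plane, \eqref{eq:orthogonal} asks for a curve of degree $d$ through $Z$ that has a double point with orthogonal tangents at $P$, or a point of higher multiplicity.

For $d=2$ we recover the usual notion. Indeed, let $P_0,\dots,P_n$ be a basis, with dual basis $\ell_0,\dots,\ell_n$. Then $W_{P_k}$ is spanned by the products $\ell_i\ell_j$ with $i,j,k$ distinct, and $\Delta(\ell_i\ell_j)=2\scl{\ell_i}{\ell_j}$.

The closest precedent is classical. The eigenpoints of a plane cubic form a Bateman configuration \cite{Bat}. The pairs of tangents to the seven singular cubics through seven points occur in Morley's theory of L\"uroth quartics \cite{Mor}, as reconstructed by Ottaviani and Sernesi \cite{OS}. For $(n,d)=(2,3)$ the necessity of \eqref{eq:orthogonal} is implicit in that theory.

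\subsection*{Our results}
Condition \eqref{eq:orthogonal} is the vanishing of explicit determinants in the coordinates of the points. We call these the \emph{orthogonality relations}.

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and $d\ge3$.
\begin{enumerate}
\item A finite reduced eigenscheme of a tensor of order $d$ is the eigenscheme of a form of degree $d$ if and only if it is orthogonal.
\item If $d\ge4$ or $n=2$, the $N$-tuples of distinct points that form the eigenscheme of a form of degree $d$ are a smooth Zariski open subscheme of the subscheme of $(\p^n)^N$ defined by the orthogonality relations.
\item If $d=3$ and $n\ge3$, the same holds after adding the equations for being eigenpoints of an arbitrary tensor. These cannot be omitted.
\end{enumerate}
\end{theorem}

No tensor appears in the equations of item (2): a small orthogonal perturbation of a symmetric eigenconfiguration is again one. In addition, we
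\begin{itemize}
\item characterize the eigenpoints of cubic forms in every dimension, which for $n=3$ answers \cite[Question 16]{RS} (Corollary \ref{cor:cubics});
\item characterize the symmetric eigenconfigurations among all finite subsets of the plane, and find equations for the closure of their locus on a larger open set (Theorem \ref{thm:plane});
\item show that seven points are the eigenscheme of a plane cubic exactly when no six are on a conic and seven polynomials, given by a closed formula, vanish (Corollary \ref{cor:seven});
\item prove that the eigenpoints of a general form determine the scalar product unless $(n,d)=(2,3)$, and list all real forms with finite reduced eigenscheme for which this fails (Theorem \ref{thm:metric}).
\end{itemize}
No proof depends on a computer.

\subsection*{Content of the paper}
Section \ref{conditions} proves the first item of Theorem \ref{thm:main}, and Section \ref{locus} the other two. Section \ref{plane} deals with plane configurations. In Section \ref{metrics} the scalar product is allowed to vary.

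\subsection*{Notation and preliminaries}
From now on $n\ge2$ and $d\ge3$. Let $V=\C^{n+1}$, with standard basis $e_0,\dots,e_n$ and standard bilinear form $\scl{\cdot}{\cdot}$. We put $R=\C[x_0,\dots,x_n]$, $x=\sum x_ie_i$ and $q=\sum x_i^2$. The same letter denotes a point of $\p^n$ and a vector representing it, and $\de_v$ is the derivative along $v\in V$.

The eigenpoints of a tensor $T$ of order $d$ depend only on $g=T(x^{\otimes d-1})\in V\otimes R_{d-1}$, so we call $g$ itself a \emph{tensor}. Its \emph{eigenscheme} $\Eig g$ is defined by the coordinates $x_ig_j-x_jg_i$ of
\[
 G=x\wedge g\ \in\ \Lambda^2V\otimes R_d .
\]
For $f\in R_d$ we set $\Eig f=\Eig{\nabla f}$. A tensor or a form is \emph{regular} if its eigenscheme is finite and reduced.

The next result comes from the Eagon--Northcott complex; see \cite{CS} and \cite[Section 2]{BGV2}.

\begin{theorem}
\label{thm:EN}
If $\Eig g$ is finite, it has length $N$. The ideal $I$ generated by the coordinates of $G$ is saturated, and the $i$-th module in the minimal free resolution of $R/I$ is
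\[
 \bigoplus_{j=1}^{i}R\bigl(-j(d-2)-i-1\bigr)^{\binom{n+1}{i+1}},\qquad 1\le i\le n .
\]
\end{theorem}

We use it through the following lemma, whose second item goes back to \cite{GK}.

\begin{lemma}
\label{lem:koszul}
Let $g$ be regular, and let $Z=\Eig g$, with ideal $I$.
\begin{enumerate}
\item $I_{d-1}=0$, and the coordinates of $G$ are a basis of $I_d$.
\item If $g'\in V\otimes R_{d-1}$ and $x\wedge g'$ vanishes on $Z$, then $x\wedge g'\in\C\,G$.
\item Suppose $d\ge4$ or $n=2$. If $G'\in\Lambda^2V\otimes R_d$ and $x\wedge G'$ vanishes on $Z$, then $G'$ agrees on $Z$ with $x\wedge g'$ for some $g'\in V\otimes R_{d-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is the case $i=1$ of Theorem \ref{thm:EN}. Consider the Koszul complex $\Lambda^\bullet V\otimes R/I$, with differential $x\wedge\cdot\,$. Its homology at $\Lambda^kV\otimes(R/I)_e$ is $\operatorname{Tor}_{n+1-k}(R/I,\C)_{e+n+1-k}$.

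For $(k,e)=(1,d-1)$ only the summand $j=1$ contributes, so the homology has dimension one. The class of $g$ is non-zero, because $I_{d-1}=0$ and $G\ne0$. This gives (2). For $(k,e)=(2,d)$ a summand contributes only if $(j-1)(d-2)=1$ and $j\le n-1$. This requires $d=3$ and $n\ge3$, and (3) follows.
\end{proof}

\section{Conditions imposed by symmetry}
\label{conditions}

With Section \ref{metrics} in mind, we treat all scalar products at once. For a symmetric matrix $B=(B_{ij})$, consider the following operators on $\Lambda^\bullet V\otimes R$:
\[
 \Delta_B=\sum_{i,j}B_{ij}\,\de_i\de_j,\qquad D_B\,\omega=\sum_{i,j}B_{ij}\,e_i\wedge\de_j\omega .
\]
If $B$ is invertible, $D_Bf=B\nabla f$ is the gradient of $f$ for the scalar product with Gram matrix $B^{-1}$. Replacing $\Delta$ by $\Delta_B$ in Definition \ref{def:orthogonal} defines \emph{$B$-orthogonality}. The Leibniz rule and the symmetry of $B$ give
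\begin{equation}
\label{eq:rules}
\begin{gathered}
 D_B^2=0,\qquad D_B(x\wedge\omega)=-x\wedge D_B\,\omega,\\
 \Delta_B(x\wedge\omega)=2D_B\,\omega+x\wedge\Delta_B\,\omega .
\end{gathered}
\end{equation}

\begin{definition}
The \emph{curl} of a tensor $g$ is $c_B(g)=x\wedge D_B\,g\in\Lambda^3V\otimes R_{d-1}$. When $B$ is the identity we write $c(g)$.
\end{definition}

By \eqref{eq:rules}, we have
\begin{equation}
\label{eq:curl}
 x\wedge\Delta_BG=2\,c_B(g).
\end{equation}
The curl has degree $d-1$, one less than the equations of the eigenscheme. For this reason, conditions at finitely many points will force it to vanish identically.

The following lemma is a form of \cite[Theorem 3.4]{BGV2}. We include the argument given there, in our notation.

\begin{lemma}
\label{lem:integrate}
Let $B$ be invertible and $g\in V\otimes R_e$. If $x\wedge D_B\,g=0$, then $x\wedge g=x\wedge D_Bf$ for some $f\in R_{e+1}$.
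\end{lemma}
\begin{proof}
Identifying $Be_j$ with $dx_j$ turns $D_B$ into the exterior derivative. Hence it suffices to find $k\in R_{e-1}$ with $D_B(g+kx)=0$. We use induction on $e$.

If $e\le1$, the bivector $D_B\,g$ is constant. Since $\dim V\ge3$, the hypothesis forces it to be zero. If $e\ge2$, the exactness of the Koszul complex gives $D_B\,g=x\wedge a$ with $a\in V\otimes R_{e-2}$. Applying $D_B$, we get $x\wedge D_B\,a=0$. By induction there is $k\in R_{e-1}$ with $D_B\,g=x\wedge D_Bk=-D_B(kx)$.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $g$ be regular and $P\in Z=\Eig g$.
\begin{enumerate}
\item The map $v\mapsto\de_vG(P)$ is an isomorphism from $V/\C P$ to $P\wedge V$.
\item The space $W_P$ has dimension $\binom n2$ and is spanned by the coordinates of $P\wedge G(x)$. The spaces $W_P$, for $P\in Z$, together span $I_d$.
\item $Z$ is $B$-orthogonal at $P$ if and only if $c_B(g)(P)=0$.
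\end{enumerate}
\end{lemma}
\begin{proof}
Since $g(P)\in\C P$, we have $\de_vG(P)=v\wedge g(P)+P\wedge\de_vg(P)\in P\wedge V$. The map in (1) is injective because $Z$ is reduced at $P$, and both spaces have dimension $n$.

By Lemma \ref{lem:koszul}(1), the map $\alpha\mapsto\alpha(G)$ identifies $(\Lambda^2V)^\vee$ with $I_d$. By (1), the subspace $W_P$ corresponds to the annihilator of $P\wedge V$, which has dimension $\binom n2$. As $P\wedge V$ is the kernel of $P\wedge\cdot\colon\Lambda^2V\to\Lambda^3V$, this annihilator is spanned by the coordinates of that map. Since $Z$ spans $V$ and $\dim V\ge3$, the intersection of all the spaces $P\wedge V$ is zero. This proves (2).

By (2), $B$-orthogonality at $P$ means $P\wedge\Delta_BG(P)=0$. Now (3) follows from \eqref{eq:curl}.
\end{proof}

\begin{theorem}
\label{thm:spectral}
Let $g$ be a regular tensor, $Z=\Eig g$, and let $B$ be an invertible symmetric matrix. The following are equivalent:
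\begin{enumerate}
\item $Z=\Eig{B\nabla f}$ for some $f\in R_d$;
\item $Z$ is $B$-orthogonal;
\item the points at which $Z$ is $B$-orthogonal do not all lie on a hypersurface of degree $d-1$;
\item $c_B(g)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, the tensor $B\nabla f$ is regular and its curl is $x\wedge D_B^2f=0$. Lemma \ref{lem:local}(3), applied to this tensor, gives (2). Next, (2) implies (3) because $I_{d-1}=0$. By Lemma \ref{lem:local}(3), and since $c_B(g)$ has degree $d-1$, (3) implies (4). Finally, (4) implies (1) by Lemma \ref{lem:integrate}.
\end{proof}

This proves Theorem \ref{thm:main}(1). For cubics we combine it with the description of eigenschemes as projections, which is used in \cite{CGKS}.

\begin{corollary}
\label{cor:cubics}
A set $Z$ of $2^{n+1}-1$ points in $\p^n$ is the eigenscheme of a cubic form if and only if both of the following hold:
\begin{itemize}
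\item $Z$ is orthogonal;
\item there are a reduced complete intersection $\Gamma$ of $n+1$ quadrics in $\p^{n+1}$ and a point $O\in\Gamma$ such that $Z$ is the projection of $\Gamma\setminus\{O\}$ from $O$.
\end{itemize}
\end{corollary}
\begin{proof}
Use coordinates $(x:t)$ in which the projection is $(x:t)\mapsto x$. Quadrics through $O$ have the form $t\ell_i(x)-g_i(x)$. The intersection of $n+1$ of them has $O$ as a reduced isolated point exactly when the $\ell_i$ are independent, and then we may take $\ell_i=x_i$. On the chart $x_i\neq0$ we can solve for $t$, so the projection is an isomorphism of schemes $\Gamma\setminus\{O\}\to\Eig g$. The second condition therefore says that $Z$ is the eigenscheme of a regular tensor of order $3$, and Theorem \ref{thm:spectral} applies.
\end{proof}

\section{The locus of symmetric eigenconfigurations}
\label{locus}

We now drop the assumption that the points are the eigenpoints of a tensor.

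\begin{definition}
Let $\sX\subset(\p^n)^N$ be the set of $N$-tuples of distinct points that form the eigenscheme of a form of degree $d$. For $i=1,\dots,N$, let $\Omega_i(P_1,\dots,P_N)$ be the matrix of the linear map
\[
 R_d\to\C^{N+n+2},\qquad F\mapsto\bigl(F(P_1),\dots,F(P_N),\ \nabla F(P_i),\ \Delta F(P_i)\bigr).
\]
The \emph{orthogonality relations} are the minors of order $\binom{n+d}{n}-\binom n2+1$ of $\Omega_1,\dots,\Omega_N$. They define a closed subscheme $\sO\subset(\p^n)^N$.

Let $\sT\subset(\p^n)^N$ be the determinantal scheme on which evaluation at $P_1,\dots,P_N$ fails to be injective on the space $\{x\wedge g\mid g\in V\otimes R_{d-1}\}$.
\end{definition}

\begin{theorem}
\label{thm:complete}
If $d\ge4$ or $n=2$, then $\sX$ is a smooth Zariski open subscheme of $\sO$. If $d=3$ and $n\ge3$, then $\sX$ is a smooth Zariski open subscheme of $\sO\cap\sT$.
\end{theorem}
\begin{proof}
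Write $\sO'$ for $\sO$ in the first case and for $\sO\cap\sT$ in the second. By Theorem \ref{thm:spectral} we have $\sX\subset\sO'$. Fix $Z=(P_1,\dots,P_N)\in\sX$ and a form $f$ with this eigenscheme, and let $G=x\wedge\nabla f$.

The points $P_j$ are the transversal zeros of a section of a vector bundle of rank $n$. So the forms near $f$ are regular, and their ordered eigenpoints give a holomorphic map $\varphi$ from a neighbourhood of $f$ to $\sO'$, with image in $\sX$. Its differential sends $f'\in R_d$ to the tuple $(v_j)$, with $v_j\in V/\C P_j$, determined by
\begin{equation}
\label{eq:dphi}
 \de_{v_j}G(P_j)=-(x\wedge\nabla f')(P_j).
\end{equation}
By Lemma \ref{lem:koszul}(2), the kernel of $d\varphi$ is the preimage of $\C\,G$ under $f'\mapsto x\wedge\nabla f'$. Its dimension does not depend on $f$, so $\varphi$ has constant rank.

We claim that the Zariski tangent space $T_Z\sO'$ is contained in the image of $d\varphi$. If so, $\sO'$ contains a manifold of dimension $\dim T_Z\sO'$ through $Z$, lying in $\sX$. Then $\sO'$ is smooth at $Z$ and coincides with this manifold near $Z$. Thus $\sX$ is open in $\sO'$ in the classical topology. Being constructible, it is Zariski open.

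To prove the claim, let $(v_j)\in T_Z\sO'$ and put $Z_\eps=(P_j+\eps v_j)_j$, where $\eps^2=0$. Recall that if a matrix $M_0$ has rank $k$, the minors of order $k+1$ of $M_0+\eps M_1$ vanish exactly when each vector of $\ker M_0$ lifts to $\ker(M_0+\eps M_1)$. The kernel of $\Omega_i(Z)$ is $W_{P_i}$, of dimension $\binom n2$. Therefore
\begin{equation}
\label{eq:lift}
 \text{each } F\in W_{P_i}\text{ lifts to an element of }\ker\Omega_i(Z_\eps).
\end{equation}

\emph{Step 1: the deformation comes from a tensor.} The spaces $W_{P_i}$ span $I_d$. By \eqref{eq:lift}, there is $G'\in\Lambda^2V\otimes R_d$ such that $G+\eps G'$ vanishes on $Z_\eps$. This means
\begin{equation}
\label{eq:Gprime}
 \de_{v_j}G(P_j)=-G'(P_j)\qquad\text{for all }j .
\end{equation}
By Lemma \ref{lem:local}(1), $x\wedge G'$ vanishes on $Z$. If $d\ge4$ or $n=2$, Lemma \ref{lem:koszul}(3) allows us to take $G'=x\wedge g'$ for a tensor $g'$. In the remaining case, the evaluation map that defines $\sT$ has kernel $\C\,G$ at $Z$, by Lemma \ref{lem:koszul}(2). So tangency to $\sT$ gives the same conclusion.

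\emph{Step 2: the tensor may be taken symmetric.} Put $g_\eps=\nabla f+\eps g'$ and $G_\eps=x\wedge g_\eps$. Fix $i$, and let $P_\eps=P_i+\eps v_i$. Let $F_\eps$ be a coordinate of
\[
 P_\eps\wedge G_\eps(x)=(P_\eps-x)\wedge G_\eps(x).
\]
It vanishes on $Z_\eps$, and the right hand side shows that it is singular at $P_\eps$. Its reduction modulo $\eps$ lies in $W_{P_i}$, and has a lift $\widetilde F$ as in \eqref{eq:lift}. Then $F_\eps-\widetilde F=\eps H$ with $H\in W_{P_i}$. As $Z$ is orthogonal, $\Delta H(P_i)=0$, and so $\Delta F_\eps(P_\eps)=0$. By \eqref{eq:curl},
\[
 0=P_\eps\wedge\Delta G_\eps(P_\eps)=2\,c(g_\eps)(P_\eps)=2\eps\,c(g')(P_i).
\]
This holds for all $i$, and $I_{d-1}=0$, hence $c(g')=0$. By Lemma \ref{lem:integrate}, $G'=x\wedge\nabla f'$ for a form $f'$. Comparing \eqref{eq:dphi} with \eqref{eq:Gprime}, we get $(v_j)=d\varphi(f')$.
\end{proof}

The next example shows that $\sT$ is needed in the second case, and completes the proof of Theorem \ref{thm:main}.

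\begin{es}
Let $n\ge3$ and $f=\frac13\sum x_i^3$. Its eigenpoints are the non-zero vectors with entries in $\{0,1\}$. Deform $G$ to $G+\eps G'$, with coordinates
\[
 G^\eps_{ij}=x_ix_j^2-x_jx_i^2+\eps\,(x_i^3-x_j^3).
\]
At each eigenpoint $G'(P)=P\wedge u$, where $u=(1,\dots,1)$. By Lemma \ref{lem:local}(1), $G+\eps G'$ vanishes on a first order deformation $Z_\eps$ of $\Eig f$. For distinct $i,j,k$ let $\ell_{ijk}=x_k-\eps(x_i+x_j)$. Summing over cyclic permutations of $(i,j,k)$ and expanding, one finds
\[
 \sum_{\rm cyc}\ell_{ijk}(x)\,G^\eps_{ij}=0,\qquad \sum_{\rm cyc}\ell_{ijk}(\de)\,G^\eps_{ij}=0 .
\]
Let $P_\eps\in Z_\eps$ lie over $P$. By the first identity,
\[
 \sum_{\rm cyc}\ell_{ijk}(P_\eps)\,G^\eps_{ij}=\sum_{\rm cyc}\ell_{ijk}(P_\eps-x)\,G^\eps_{ij},
\]
so this cubic is singular at $P_\eps$. By the second identity its Laplacian vanishes there. These cubics lift generators of $W_P$, hence $Z_\eps$ is tangent to $\sO$.

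If $Z_\eps$ were tangent to $\sX$, then by \eqref{eq:dphi} there would be $g'\in V\otimes R_2$ with $P\wedge g'(P)=P\wedge u$ at all eigenpoints. The quadratic form $g'_0$ would take the value $1$ at the seven non-empty sums of $e_1,e_2,e_3$. This is impossible, because its values at the first six of them force $g_0'(e_1+e_2+e_3)=3-3=0$.
\end{es}

\section{Configurations in the plane}
\label{plane}

In this section $n=2$, so $N=d^2-d+1$. For $u\in V$ we write
\[
 L_uf=\det(x,\nabla f,u).
\]
The operator $L_u$ is the infinitesimal rotation with axis $u$. It commutes with $\Delta$, and $L_uf$ vanishes at $u$.

\subsection{Forms of arbitrary degree}
We say that a set $Z$ of $N$ points has \emph{no fixed curve} if two coprime forms of degree $d$ vanish on it. Every regular eigenscheme has this property. For $d=3$, the next lemma is contained in \cite[Proposition 2.1]{OS}.

\begin{lemma}
\label{lem:structure}
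Let $Z\subset\p^2$ be an orthogonal set of $N$ points with no fixed curve, and let $I$ be its ideal. Then one of the following holds:
\begin{enumerate}
\item[(i)] $Z$ is the eigenscheme of a regular tensor of order $d$;
\item[(ii)] $I=(\ell_1h,\ell_2h,F)$, where $\deg h=d-1$, $\deg F=d$, and $\ell_1,\ell_2$ are linear forms defining a point $O\in Z$ with $h(O)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_1,F_2\in I_d$ be coprime. Suppose they span $I_d$. Since $W_P\neq0$, they meet with multiplicity at least two at each $P\in Z$. This contradicts $2N>d^2$. So $\dim I_d\ge3$.

Let $Z'$ be the scheme of length $d-1$ residual to $Z$ in $V(F_1,F_2)$. By the Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, $\dim I_d-2$ is the failure of $Z'$ to impose independent conditions in degree $d-3$. Hence the Hilbert function of $Z'$ is less than $d-1$ in degree $d-3$. This function increases strictly until it reaches $d-1$, so it cannot take the value $3$ in degree $1$. Thus $Z'$ lies on a line, and its ideal is $(\ell,m)$ with $\deg\ell=1$ and $\deg m=d-1$.

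Write $F_i=a_i\ell+b_im$. The usual formula for the link of a complete intersection gives $I=(F_1,F_2):(\ell,m)=(F_1,F_2,a_1b_2-a_2b_1)$. This is the ideal of maximal minors of
\[
 \begin{pmatrix}\ell&b_1&b_2\\ m&-a_1&-a_2\end{pmatrix}.
\]
The linear forms in the first row span a space of dimension at least two, since $F_1,F_2$ are coprime. Column operations bring this row to $(x_0,x_1,x_2)$ or to $(\ell_1,\ell_2,0)$. The first case is (i). In the second case $I$ has generators as in (ii), and they vanish at $O$. If $h(O)=0$, two of the three are singular at $O$, and $Z$ is not reduced.
\end{proof}

\begin{lemma}
\label{lem:image}
Let $O\in\p^2$. A form $F\in R_d$ lies in $L_O(R_d)$ if and only if $\Delta^jF(O)=0$ for all $j\ge0$.
\end{lemma}
\begin{proof}
The conditions are necessary, since $\Delta^jL_Of=L_O\Delta^jf$ vanishes at $O$. For $0\le j\le\lfloor d/2\rfloor$ they are given by the operators $\Delta^j\de_O^{\,d-2j}$, so they are linearly independent. By the harmonic decomposition, $R_d$ is the sum of $\lfloor d/2\rfloor+1$ irreducible modules of odd dimension over $\mathfrak{so}_3(\C)\cong\mathfrak{sl}_2(\C)$. A non-zero element of this Lie algebra, semisimple or nilpotent, has a one-dimensional kernel on each of them. Hence the image of $L_O$ has codimension $\lfloor d/2\rfloor+1$.
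\end{proof}

\begin{theorem}
\label{thm:plane}
Let $Z\subset\p^2$ be a set of $N$ points with no fixed curve.
\begin{enumerate}
\item $Z$ is the eigenscheme of a form of degree $d$ if and only if it is orthogonal and no $N-1$ of its points lie on a curve of degree $d-1$.
\item $Z$ belongs to the closure $\overline\sX$ if and only if, for each $P\in Z$, there is a non-zero $F\in W_P$ with $\Delta^jF(P)=0$ for all $j\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The stated conditions exclude case (ii) of Lemma \ref{lem:structure}, so they are sufficient by Theorem \ref{thm:spectral}. Conversely, let $Z=\Eig f$. Then $Z$ is orthogonal. If a non-zero $h\in R_{d-1}$ vanished on $Z\setminus\{O\}$, then $x\wedge(hO)$ would vanish on $Z$. By Lemma \ref{lem:koszul}(2) it would be a non-zero multiple of $x\wedge\nabla f$, and $\Eig f$ would contain a curve.

(2) The condition is closed on $(\p^2)^N$. It holds on $\sX$, with $F=L_Pf$, by Lemmas \ref{lem:local}(2) and \ref{lem:image}. So it is necessary.

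Assume now that it holds. In case (i) of Lemma \ref{lem:structure}, Theorem \ref{thm:spectral} gives $Z\in\sX$. In case (ii), the ideal of the reduced scheme $Z$ is generated by three forms of degree $d$. Hence $I_{d-1}=0$, and each $W_P$ has dimension one.

Consider the tensor $g=hO$. The coordinates of $G=x\wedge g$ lie in $I_d$. For $P\in Z$, the form $P\wedge G=(P-x)\wedge G$ lies in $W_P$, so its Laplacian vanishes at $P$. By \eqref{eq:curl}, $c(g)$ vanishes on $Z$, and therefore $c(g)=0$. Lemma \ref{lem:integrate} gives $f_0\in R_d$ with
\[
 L_uf_0=h\cdot\det(x,O,u)\qquad\text{for all }u\in V .
\]
Since $h(O)\ne0$, the generator of $W_O$ is not in the span of $\ell_1h,\ell_2h$. We may take it as the third generator $F$ of $I$. By Lemma \ref{lem:image}, $F=L_Of_1$ for some $f_1\in R_d$.

Put $f_t=f_0+tf_1$, and let $u_1,u_2,O$ be a basis of $V$. We have $L_Of_t=tF$. So the three forms
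\[
 L_{u_1}f_t,\qquad L_{u_2}f_t,\qquad F
\]
define $\Eig{f_t}$ for $t\ne0$, and they define $Z$ for $t=0$. For small $t\neq0$ their common zeros are close to $Z$. Near each point of $Z$ two of the three curves meet transversally, so $\Eig{f_t}$ has length at most one there. Its total length is $N$, by Theorem \ref{thm:EN}. Thus $f_t$ is regular and $\Eig{f_t}$ converges to $Z$.
\end{proof}

\subsection{The seven eigenpoints of a cubic}
Let $d=3$, and call the variables $x,y,z$. By Euler's formula, the row $F(P_i)$ of $\Omega_i$ is a combination of the rows $\nabla F(P_i)$. Removing it leaves a $10\times10$ matrix, whose determinant we call $\omega_i$. It has degree $7$ in $P_i$ and degree $3$ in each of the other points. The scheme $\sO$ is defined by $\omega_1,\dots,\omega_7$.

Write $[ijk]=\det(P_i,P_j,P_k)$ and, following \cite{BGL},
\[
 \delta_1(P_k,P_i,P_j)=\scl{P_k}{P_k}\scl{P_i}{P_j}-\scl{P_k}{P_i}\scl{P_k}{P_j}.
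\]

\begin{prop}
\label{prop:formula}
There is a constant $\kappa\ne0$ such that, for every linear form $\ell$,
\[
 \kappa\,\ell(P_7)^2\,\omega_7=\sum_{1\le i<j\le6}(-1)^{i+j}\,\ell(P_i)\,\ell(P_j)\,\delta_1(P_7,P_i,P_j)\,[ij7]
 \prod_{\substack{1\le k<l\le 6\\ k,l\notin\{i,j\}}}[kl7].
\]
The other $\omega_i$ are obtained, up to sign, by permuting the points.
\end{prop}
\begin{proof}
Both sides have degree $9$ in $P_7$, and are invariant under $\SO_3(\C)$ acting on the points and on $\ell$. By density we may assume $P_7=(0,0,1)$. The cubics $F$ with $\nabla F(P_7)=0$ and $\Delta F(P_7)=0$ then have the basis
\[
 (x^2-y^2)z,\quad xyz,\quad x^3,\quad x^2y,\quad xy^2,\quad y^3 .
\]
Up to a non-zero constant, $\omega_7$ is the determinant of their values at the points $P_i=(x_i,y_i,z_i)$, $i\le6$. Replacing $z$ by $\ell$ in the first two cubics multiplies this determinant by $\ell(P_7)^2$. We expand along these two columns. Their minor in rows $i,j$ is
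\[
 \ell(P_i)\,\ell(P_j)\,(x_ix_j+y_iy_j)\,(x_iy_j-x_jy_i),
\]
and its last two factors are $\delta_1(P_7,P_i,P_j)$ and $[ij7]$. The complementary minor is the Vandermonde determinant $\prod[kl7]$.
\end{proof}

\begin{corollary}
\label{cor:seven}
Let $C$ be the product of the seven determinants which express that six of the points $P_1,\dots,P_7$ lie on a conic.
\begin{enumerate}
\item The points form the eigenscheme of a regular ternary cubic if and only if
\[
 C\ne0\qquad\text{and}\qquad\omega_1=\dots=\omega_7=0 .
\]
Any six of the seven equations suffice.
\item The multihomogeneous ideal of $\overline\sX$ is $(\omega_1,\dots,\omega_7):C^\infty$.
\item Seven distinct points, with no four on a line and not all on a conic, belong to $\overline\sX$ if and only if $\omega_1=\dots=\omega_7=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem 5.1]{ASS}, $C\ne0$ exactly when the points are the eigenscheme of a regular tensor. So (1) follows from Theorem \ref{thm:spectral}. By (1) and Theorem \ref{thm:complete}, the $\omega_i$ define the smooth scheme $\sX$ on the open set $C\neq0$. This gives (2).

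Item (3) follows from Theorem \ref{thm:plane}(2), once we check that there is no fixed curve. The cubics through the points form a space of dimension at least $3$. If they had a common factor of degree two, they would be all its multiples, and this conic would contain the seven points. If they had a common linear factor, there would be three independent conics through four points off this line. But four points that are not aligned impose independent conditions on conics.
\end{proof}

\begin{rmk}
Item (3) fails if the $\omega_i$ are replaced by the maximal minors of the matrix of conditions $\Phi(P_1,\dots,P_7)$ of \cite{BGL}, which vanish when the points are eigenpoints of some cubic. Take $P_7=(0:0:1)$ and $F=z(x^2+y^2)+F_3(x,y)$, with $F_3$ a general binary cubic. Let $P_1,\dots,P_6$ be the zeros of $F$ on the conic $q=0$. All seven points are eigenpoints of $zq$. However, $F$ spans $W_{P_7}$ and $\Delta F(P_7)=4$, so $\omega_7\ne0$. A similar configuration is used in \cite[Section 3]{OS}.
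\end{rmk}

\begin{rmk}
Orthogonality also explains the restrictions on alignments that were found by symbolic computation in \cite{BGL}. In a regular eigenscheme of a cubic, let $P_1,P_2,P_3$ lie on a line $\ell$ and $P_1,P_4,P_5$ on a line $\ell'$. Let $\ell''$ be the line through $P_6,P_7$. Then $\ell\ell'\ell''\in W_{P_1}$, and its Laplacian at $P_1$ is $2\scl{\ell}{\ell'}\ell''(P_1)$. So the two lines are orthogonal, or $P_1,P_6,P_7$ are aligned. In the strict configurations $(C_6)$ and $(C_7)$ of \cite{BGL}, this would make two distinct lines orthogonal to two other distinct lines, which is impossible.
\end{rmk}

\section{Possible scalar products for a configuration}
\label{metrics}

For a fixed scalar product, the eigenpoints of a regular form determine it up to scaling and, for even $d$, adding a multiple of $q^{d/2}$. This follows from Lemma \ref{lem:koszul}(2); for general forms see \cite{BGV1,Tur}. We now ask whether the points also determine the scalar product. For a regular $f\in R_d$ let
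\[
 \sQ(f)=\{B \text{ symmetric}\mid c_B(\nabla f)=0\}.
\]
This vector space contains the identity. By Theorem \ref{thm:spectral}, its invertible elements are the inverses of the Gram matrices for which $\Eig f$ is the eigenscheme of some form. So the scalar product is unique up to a factor exactly when $\dim\sQ(f)=1$.

\subsection{Confocal forms}
Let $B=\operatorname{diag}(b_0,\dots,b_n)$ have $r\ge2$ distinct eigenvalues $\beta_1,\dots,\beta_r$. They divide the variables into $r$ \emph{blocks}. Let $y_a$ be the sum of the squares of the variables in the $a$-th block, and consider the confocal quadrics
\[
 q_t=\sum_{a=1}^r\frac{y_a}{\beta_a-t}.
\]

\begin{definition}
A form of degree $d$ is \emph{$B$-split} if it is a sum of forms, each in the variables of one block. The \emph{$B$-confocal} forms of degree $d$ are the linear combinations of the following forms.
\begin{itemize}
\item For $d=2e$: the powers $q_t^{\,e}$, where $t$ is not an eigenvalue.
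\item For $d=2e+1$: for each block $a$ consisting of a single variable $\xi$, and each $1\le l\le e$, the coefficient $\psi_{a,l}$ of $\tau^l$ in
\[
 (\tau\,q_{\beta_a-\tau})^{d/2}=\sum_{k\ge0}\binom{d/2}{k}\,\xi^{d-2k}\,\tau^k\Bigl(\sum_{b\ne a}\frac{y_b}{\beta_b-\beta_a+\tau}\Bigr)^k .
\]
\end{itemize}
\end{definition}

The $\psi_{a,l}$ are polynomials because $l\le e$. The constant coefficient $\psi_{a,0}=\xi^d$ is $B$-split.

Fields that are gradients for two metrics, and their relation with confocal coordinates, are familiar in mechanics; compare the cofactor pair systems of \cite{Lun}. We need all homogeneous polynomial solutions of our equation.

\begin{prop}
\label{prop:confocal}
A form $f\in R_d$ satisfies $c_B(\nabla f)=0$ if and only if it is the sum of a $B$-split form and a $B$-confocal form.
\end{prop}
\begin{proof}
In coordinates, the equation reads
\begin{equation}
\label{eq:system}
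 \sum_{\rm cyc}(b_j-b_k)\,x_i\,\de_j\de_kf=0\qquad\text{for all distinct }i,j,k .
\end{equation}
For a split form each term is zero. For a local branch of $q_t^{d/2}$, the left hand side is a multiple of
\[
 \sum_{\rm cyc}\frac{b_j-b_k}{(b_j-t)(b_k-t)}=\sum_{\rm cyc}\Bigl(\frac1{b_k-t}-\frac1{b_j-t}\Bigr)=0 .
\]
Hence the confocal forms are solutions too.

Conversely, let $f$ be a solution. If $x_i,x_j$ are in the $a$-th block and $x_k$ is not, then \eqref{eq:system} says $\de_k(x_i\de_j-x_j\de_i)f=0$. So the infinitesimal rotations of each block send $f$ to a split form. It follows that $f$ differs by a split form from its average over the product of the real special orthogonal groups of the blocks. We replace $f$ by this average. Changing the sign of a variable preserves the solutions. We may thus assume that $f$ is even or odd in each variable that forms a block by itself. Let $A$ be the set of those blocks in which $f$ is odd.

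On the positive real orthant we can now write $f=\Phi(y_1,\dots,y_r)$, where $\Phi$ is a linear combination of monomials of degree $d/2$. The exponent of $y_a$ is in $\frac12+\mathbb Z_{\ge0}$ for $a\in A$, and in $\mathbb Z_{\ge0}$ otherwise. Put $\eta_a=\de/\de y_a$. For variables in three different blocks $a,b,c$, equation \eqref{eq:system} divided by $4x_ix_jx_k$ becomes
\begin{equation}
\label{eq:ysystem}
 \bigl((\beta_b-\beta_c)\eta_b\eta_c+(\beta_c-\beta_a)\eta_c\eta_a+(\beta_a-\beta_b)\eta_a\eta_b\bigr)\,\Phi=0 .
\end{equation}

Suppose first that $A=\emptyset$, so $d=2e$. The quadrics in $\eta$ that appear in \eqref{eq:ysystem} vanish on the rational normal curve $\eta_a=1/(\beta_a-t)$ of $\p^{r-1}$. Those with $a=1$ are $\binom{r-1}2$ independent quadrics, so they generate its ideal. By apolarity, $\Phi$ is a linear combination of the powers $q_t^{\,e}$.

Suppose that $A$ contains two blocks $b,c$. As $n\ge2$, there is a third block $a$. Assume $\Phi\neq0$, and let $\Phi_0$ be its part of lowest total degree in $y_b,y_c$. The lowest part of \eqref{eq:ysystem} gives $\eta_b\eta_c\Phi_0=0$. This is impossible, since the exponents of $y_b$ and $y_c$ are not integers. So $\Phi=0$.

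Finally, suppose that $A=\{a\}$, so $d=2e+1$. Write $\Phi=\sum_{k=0}^ly_a^{d/2-k}\Phi_k$, where $l\le e$, each $\Phi_k$ is a form of degree $k$ in the other $y_b$, and $\Phi_l\ne0$. The terms of \eqref{eq:ysystem} of degree $l-1$ in these variables give
\[
 (\beta_c-\beta_a)\,\eta_c\Phi_l=(\beta_b-\beta_a)\,\eta_b\Phi_l\qquad\text{for all }b,c\ne a .
\]
So $\Phi_l$ is a multiple of $\bigl(\sum_{b\ne a}y_b/(\beta_b-\beta_a)\bigr)^l$. Subtracting a multiple of $\psi_{a,l}$ lowers $l$, and we conclude by induction.
\end{proof}

\subsection{Recovering the scalar product}

\begin{theorem}
\label{thm:metric}
Let $f\in R_d$ be regular.
\begin{enumerate}
\item If $f$ is real, then $\dim\sQ(f)>1$ if and only if, in suitable real orthonormal coordinates, $f$ is the sum of a $B$-split and a $B$-confocal form for some real non-scalar diagonal matrix $B$.
\item If $(n,d)\ne(2,3)$ and $f$ is general, then $\dim\sQ(f)=1$. So the set $\Eig f$ determines the scalar product up to a factor, and determines $f$ up to a factor and, for even $d$, a multiple of $q^{d/2}$.
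\item If $(n,d)=(2,3)$, then $\dim\sQ(f)$ is even, so the scalar product is never determined.
\end{enumerate}
\end{theorem}

Item (3) is a form of Morley's result on Bateman configurations \cite{Mor,OS}. Item (2) shows that this phenomenon occurs in no other degree or dimension.

\begin{proof}
(1) The space $\sQ(f)$ is defined over $\R$. So its dimension exceeds one exactly when it contains a real non-scalar matrix. We diagonalize this matrix orthogonally and apply Proposition \ref{prop:confocal}.

(2) The forms with $c_B(\nabla f)=0$ for some non-scalar $B$ are a Zariski closed set. It suffices to show that its real points have positive codimension among real forms. As in (1), for these we may take $B$ real.

Fix the sizes $m_1,\dots,m_r$ of the blocks, and let $\mu=\sum_{a<b}m_am_b$. The eigenspaces of $B$ depend on $\mu$ real parameters. Scaling $B$ or adding a scalar matrix does not change the equation, so the eigenvalues contribute $r-2$ parameters. The $B$-confocal forms span a space of dimension at most $(r-1)e+1$ if $d=2e$, and at most $re$ if $d=2e+1$. Both numbers are at most $r(d-2)$.

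Next we count monomials that are not split. There are $(d-1)\mu$ of them that involve exactly two variables. If $s=m_1$, at least $s(n+1-s)(n-1)/2\ge\binom n2$ triples of variables are not contained in one block. Each such triple supports $\binom{d-1}2$ further monomials. By Proposition \ref{prop:confocal}, the codimension is therefore at least
\begin{multline*}
 (d-1)\mu+\tbinom{d-1}2\tbinom n2-r(d-2)-\mu-(r-2)\\
 =(d-2)(\mu-r)-(r-2)+\tbinom{d-1}2\tbinom n2 .
\end{multline*}
We have $\mu\ge\binom r2\ge2r-3$, and also $\mu\ge n\ge2$. Hence $\mu-r\ge\max\{r-3,0\}$, and the codimension is at least $\binom{d-1}2\binom n2-1$. This is positive unless $(n,d)=(2,3)$.

(3) Let $g=\nabla f$. Here $c_B(g)$ is a single quadratic form, and $D_B\,g$ has degree one. By \eqref{eq:rules},
\[
 \Delta_B\,c_B(g)=2D_B^2\,g+x\wedge\Delta_BD_B\,g=0 .
\]
So the bilinear form $(B,B')\mapsto\Delta_{B'}c_B(g)$ on the six-dimensional space of symmetric matrices is alternating. Its kernel is $\sQ(f)$, which therefore has even dimension.
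\end{proof}

\subsection*{Final remark}
Corollary \ref{cor:seven} gives the ideal of $\overline\sX\subset(\p^2)^7$ as a saturation. We have not determined its minimal generators. Equations other than the $\omega_i$ are needed along the most degenerate configurations: for instance, all the $\omega_i$ vanish whenever the seven points lie on a conic.

\end{document}
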